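# Extreme points of free sets, dilations and a trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evert, Helton, Klep and McCullough characterized the Euclidean, matrix and absolute extreme points of a fully free set by the dilations they admit. This note gives a short proof of their theorem from first principles. The matrix and absolute cases are treated together, and the one difficult step, for which the original proof invokes Arveson's boundary theorem, is reduced to expanding a sum of squares. The argument uses no convexity and works over both the real and the complex numbers.

## 1. Introduction

Matrix convex sets, such as the matrix solution sets of linear matrix inequalities, have several kinds of extreme points. Besides the classical ones, there are the matrix extreme points of Webster and Winkler [WW99] and the absolute extreme points of Kleski [Kle14], which are finite-dimensional relatives of Arveson's boundary representations [Arv69]. See [EPS24] for a survey. The main theorem of Evert, Helton, Klep and McCullough [EHKM18, Theorem 1.1] describes all three kinds in terms of dilations.

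The original proof treats absolute extreme points by reducing to dilations with one added column and comparing characteristic polynomials. A real version is in [EH19]. For matrix extreme points it needs a deeper fact: an irreducible tuple is a matrix convex combination of copies of itself only in the trivial way. This fact is derived in [EHKM18, Proposition 4.6] from Arveson's boundary theorem [Arv72] and the uniqueness of Choi–Kraus representations, and again from the uniqueness of minimal linear pencils. Hartz and Lupini [HL21] also use the boundary theorem at this point.

The boundary theorem has several later proofs. Those of Farenick [Far11] and of Hasegawa and Ueda [HU18] pass through an idempotent completely positive map and the Choi–Effros product. Davidson's [Dav81], the most elementary, combines a minimal subspace with an analysis of norm-attaining vectors.

Here the deeper fact is obtained by checking that three traces are equal. It then settles the matrix and absolute cases at once, so the column reduction and the characteristic polynomials are not needed either. Nothing is used beyond elementary linear algebra and the Bolzano–Weierstrass theorem. The trace computation comes from the theory of quantum channels; see Remark 3.4.

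### 1.1. Notation

Let $\mathbb S_n^g$ be the space of $g$-tuples $X=(X_1,\dots,X_g)$ of self-adjoint complex $n\times n$ matrices, and call $n$ the **size** of $X$. Direct sums of tuples, and products of a tuple with a matrix, are taken coordinatewise. Unitary equivalence is written $X\sim_u Y$.

A subspace invariant under every $X_k$ is reducing, and $X$ is **irreducible** if the only such subspaces are $0$ and $\mathbb C^n$. We call $X$ a **direct summand** of $Y$ if $Y\sim_u X$, or $Y\sim_u X\oplus Y'$ for some $Y'$.

A sequence $K=(K(n))_n$ of sets $K(n)\subseteq\mathbb S_n^g$ is **fully free** if it is closed under direct sums, unitary equivalence and passage to direct summands. An example is the **free spectrahedron** $\mathcal D_A$ of a self-adjoint tuple $A$, given by

$$
\mathcal D_A(n)=\Big\{X\in\mathbb S_n^g:\ L_A(X):=I-\sum_k A_k\otimes X_k\succeq0\Big\}.
$$

### 1.2. Extreme points and dilations

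A **matrix convex combination** is an expression

$$
X=\sum_{j=1}^t V_j^*Y^jV_j,\qquad \sum_{j=1}^tV_j^*V_j=I_n, \tag{1.1}
$$

with $Y^j\in\mathbb S_{n_j}^g$ and $V_j:\mathbb C^n\to\mathbb C^{n_j}$. It is **weakly proper** if every $V_j$ is nonzero, **proper** if every $V_j$ is onto, and **from $K$** if every $Y^j$ lies in $K$. A set containing all combinations from itself is **matrix convex**. Free spectrahedra are matrix convex, and matrix convex sets are fully free.

Let $K$ be fully free. A point $X\in K(n)$ is

- a **Euclidean extreme point** of $K(n)$ if $X\pm\alpha\in K(n)$ forces $\alpha=0$;
- a **matrix extreme point** of $K$ if, in every weakly proper combination (1.1) from $K$ with all $n_j\le n$, each $Y^j\sim_u X$;
- an **absolute extreme point** of $K$ if, in every weakly proper combination (1.1) from $K$, the tuple $X$ is a direct summand of each $Y^j$.

A **dilation** of $X$ is a self-adjoint tuple

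$$
Z=\begin{pmatrix}X&\alpha\\ \alpha^*&\beta\end{pmatrix}, \tag{1.2}
$$

and it is **trivial** if $\alpha=0$. We count $X$ as a trivial dilation of itself. The point $X$ is in the **Arveson boundary** of $K$ if all its dilations in $K$ are trivial. A tuple is **$d$-block diagonalizable** if it is unitarily equivalent to a direct sum of tuples of size at most $d$.

**Theorem 1.1** ([EHKM18, Theorem 1.1]). *Let $K$ be fully free and let $X\in K(n)$.*

1. *$X$ is a Euclidean extreme point of $K(n)$ if and only if every dilation (1.2) in $K(2n)$ with $\alpha\in\mathbb S_n^g$ and $\beta=X$ is trivial. If $K$ is a free spectrahedron, the same holds with $\beta\in\mathbb S_n^g$ arbitrary.*
2. *$X$ is a matrix extreme point of $K$ if and only if it is irreducible and every $n$-block diagonalizable dilation of $X$ in $K$ is trivial.*
3. *$X$ is an absolute extreme point of $K$ if and only if it is irreducible and belongs to the Arveson boundary of $K$.*

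The first two kinds of extreme points are introduced in [EHKM18] through open segments and proper combinations, while the proofs there use the forms given above. For matrix convex sets the two conventions agree, as shown in Lemma 4.1. For nonconvex sets the choice matters: with open segments and proper combinations, one implication in each of (1) and (2) is false. Section 4 gives counterexamples and shows that the other implications survive.

### 1.3. Reader's Guide

Section 2 proves item (1). Section 3 contains the trace identity and proves items (2) and (3). Section 4 compares the two conventions.

## 2. Euclidean Extreme Points

This section proves Theorem 1.1 (1). The argument is that of [EHKM18, Section 2] in condensed form, and its use of kernels goes back to Ramana and Goldman [RG95].

*Proof of Theorem 1.1 (1).* For $\alpha\in\mathbb S_n^g$, conjugation by $\frac1{\sqrt2}\begin{pmatrix}I&I\\ I&-I\end{pmatrix}$ gives

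$$
\begin{pmatrix}X&\alpha\\ \alpha&X\end{pmatrix}\sim_u (X+\alpha)\oplus(X-\alpha).
$$

Since $K$ is fully free, the left side lies in $K$ exactly when both $X\pm\alpha$ do. This is the first assertion.

For the second, it remains to show that $\alpha=0$ when $X$ is Euclidean extreme in $\mathcal D_A(n)$ and $Z\in\mathcal D_A(2n)$ is a dilation with $\alpha,\beta\in\mathbb S_n^g$. Put $P=L_A(X)$ and $Q=\sum_kA_k\otimes\alpha_k$. Then

$$
0\preceq L_A(Z)\sim_u\begin{pmatrix}P&-Q\\ -Q&L_A(\beta)\end{pmatrix}.
$$

If $Pv=0$, the quadratic form of this positive semidefinite block matrix vanishes at $v\oplus0$, so $Qv=0$. Thus the self-adjoint matrices $P$ and $Q$ both vanish on $\ker P$, and $P$ is positive definite on $(\ker P)^\perp$. Hence $L_A(X\pm\varepsilon\alpha)=P\mp\varepsilon Q\succeq0$ for small $\varepsilon>0$, and so $\alpha=0$. ∎

## 3. Absolute and Matrix Extreme Points

Items (2) and (3) of Theorem 1.1 are the cases $d=n$ and $d=\infty$ of the following statement.

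**Theorem 3.1.** *Let $K$ be fully free, $X\in K(n)$ and $n\le d\le\infty$. The following are equivalent.*

*(i) In every weakly proper combination (1.1) from $K$ with all $n_j\le d$, the tuple $X$ is a direct summand of each $Y^j$.*

*(ii) $X$ is irreducible, and every $d$-block diagonalizable dilation of $X$ in $K$ is trivial.*

### 3.1. Combinations vs. dilations

We first record the standard translation between (1.1) and (1.2).

**Lemma 3.2.** *Let $Y=\bigoplus_jY^j$, and let $U=\begin{pmatrix}V&W\end{pmatrix}$ be a unitary matrix of the same size whose first $n$ columns form $V=\operatorname{col}(V_1,\dots,V_t)$. Then $Z=U^*YU$ is a dilation of $X$ if and only if (1.1) holds. In that case $Z$ is trivial if and only if*

$$
Y^jV_j=V_jX\quad\text{for all }j. \tag{3.1}
$$

*Proof.* We have $\sum_jV_j^*V_j=V^*V=I$, and the upper left corner of $Z$ is $\sum_jV_j^*Y^jV_j$. If $Z$ is as in (1.2), the first block column of $YU=UZ$ reads $YV=VX+W\alpha^*$, and $W$ is injective. ∎

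### 3.2. A trace identity

**Proposition 3.3.** *Let $X\in\mathbb S_n^g$ be irreducible, and let $C_1,\dots,C_t$ be $n\times n$ matrices with*

$$
\sum_jC_j^*XC_j=X,\qquad \sum_jC_j^*C_j=I.
$$

*Then $XC_j=C_jX$ for all $j$.*

*Proof.* The map $\Phi(\rho)=\sum_jC_j\rho C_j^*$ preserves traces and positive semidefiniteness. Call an $n\times n$ matrix $T$ **stationary** if $\Phi(TT^*)=TT^*$. The averages $\rho_N=\frac1N\sum_{i=0}^{N-1}\Phi^i(I)$ are positive semidefinite of trace $n$, and $\Phi(\rho_N)-\rho_N=\frac1N(\Phi^N(I)-I)\to0$. So the square root of any limit point of $(\rho_N)$ is a nonzero stationary matrix.

Let $T$ be any stationary matrix and let $S$ be one of $X_1,\dots,X_g$. For the Hilbert–Schmidt inner product,

$$
\begin{aligned}
\textstyle\sum_j\|SC_jT\|^2&=\operatorname{tr}\big(S\,\Phi(TT^*)\,S\big),\\
\textstyle\sum_j\langle SC_jT,\,C_jST\rangle&=\operatorname{tr}\big(T^*S\,\big(\textstyle\sum_jC_j^*SC_j\big)\,T\big),\\
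\textstyle\sum_j\|C_jST\|^2&=\operatorname{tr}\big(T^*S\,\big(\textstyle\sum_jC_j^*C_j\big)\,ST\big).
\end{aligned}
$$

By stationarity and the two hypotheses, all three traces equal $\|ST\|^2$. Therefore

$$
\sum_j\|SC_jT-C_jST\|^2=0. \tag{3.2}
$$

Thus $C_jST=SC_jT$ for all $j$. It follows that $\Phi(STT^*S)=S\,\Phi(TT^*)\,S=STT^*S$, so $ST$ is again stationary.

The ranges of the stationary matrices therefore span a nonzero subspace invariant under $X$. By irreducibility it is $\mathbb C^n$. By (3.2), every commutator $X_kC_j-C_jX_k$ vanishes on it. ∎

**Remark 3.4.** Proposition 3.3 is the matrix case of Arveson's boundary theorem, written in coordinates. For invertible $T$, identity (3.2) expresses a well-known fact: the conserved observables of a channel with a faithful invariant state commute with its Kraus operators. See [Lin99] and [Alb19, Proposition 1]. It is also known that conserved observables preserve the support of the invariant states [Alb19, Proposition 3], and the proposition could be deduced from these two results. The shortcut here is that (3.2) yields both at once, because it allows $T$ to be replaced by $ST$. Spreading a commutation relation from a subspace by multiplying by generators is also the plan of [Dav81], with the minimal subspace and the norm-attaining vectors in place of (3.2).

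### 3.3. Proof of Theorem 3.1

Assume (i). If $X$ were reducible, it would be a weakly proper combination of its restrictions to two nonzero orthogonal complementary reducing subspaces. These restrictions lie in $K$ and have size less than $n$, contrary to (i). So $X$ is irreducible.

Let $Z\in K$ be a $d$-block diagonalizable dilation of $X$. Splitting its blocks further, write $Z=U^*(\bigoplus_jY^j)U$ with $U$ unitary and each $Y^j$ irreducible of size at most $d$. The $Y^j$ lie in $K$ because $K$ is fully free, and Lemma 3.2 gives a combination (1.1).

Let $J=\{j:V_j\ne0\}$. For $j\in J$, condition (i) makes $X$ a direct summand of the irreducible tuple $Y^j$, so $Y^j=U_jXU_j^*$ for a unitary $U_j$. The matrices $C_j=U_j^*V_j$, $j\in J$, satisfy the hypotheses of Proposition 3.3. Hence

$$
Y^jV_j=U_jXC_j=U_jC_jX=V_jX\qquad(j\in J).
$$

For $j\notin J$ both sides of (3.1) are zero. By Lemma 3.2, $Z$ is trivial. This proves (ii).

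The converse is the usual Schur lemma argument, as in [EHKM18]. Assume (ii), and take a combination as in (i). Complete the isometry $\operatorname{col}(V_1,\dots,V_t)$ to a unitary $U$. Then $U^*(\bigoplus_jY^j)U$ is a $d$-block diagonalizable dilation of $X$ in $K$. It is trivial, so (3.1) holds.

In particular $V_j^*V_jX_k=V_j^*Y^j_kV_j$ is self-adjoint, which means that $V_j^*V_j$ commutes with $X_k$. The eigenspaces of $V_j^*V_j$ are then invariant under $X$, so $V_j^*V_j=c_jI$, with $c_j>0$ because $V_j\neq0$. By (3.1), the isometry $c_j^{-1/2}V_j$ identifies $X$ with the restriction of $Y^j$ to an invariant, hence reducing, subspace. This proves (i), and completes the proof of Theorem 1.1. ∎

**Remark 3.5.** Any proof of Theorem 1.1 must yield Proposition 3.3. Indeed, let $X$ be irreducible and let $K$ consist of the tuples unitarily equivalent to some $X\oplus\dots\oplus X$. Then $K$ is fully free and $X$ is absolute extreme in $K$, so item (3) and Lemma 3.2 give the proposition.

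**Remark 3.6.** The proofs above hold word for word for real symmetric tuples. The commutant of a real irreducible tuple may contain nonscalar matrices, but we never needed the $C_j$ to be scalar.

## 4. The Role of Convexity

This section relates the definitions of Subsection 1.2 to the following customary conditions on a point $X\in K(n)$.

**(E)** If $X=\lambda Y+(1-\lambda)Y'$ with $Y,Y'\in K(n)$ and $0<\lambda<1$, then $Y=Y'=X$.

**(M)** In every proper combination (1.1) from $K$, each $Y^j\sim_uX$.

### 4.1. Convex sets

**Lemma 4.1.** *Let $K$ be fully free and $X\in K(n)$.*

*(a) If (E) holds, then $X$ is Euclidean extreme. The converse holds when $K(n)$ is convex.*

*(b) If $X$ is matrix extreme, then (M) holds. The converse holds when $K$ is matrix convex.*

*Proof.* (a) For the first claim take $\lambda=\frac12$. Conversely, in the situation of (E), convexity gives $X\pm\varepsilon(Y-Y')\in K(n)$ for $\varepsilon=\min\{\lambda,1-\lambda\}$, so $Y=Y'$.

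(b) A proper combination is weakly proper and has all $n_j\le n$, which gives the first claim. For the converse we compress, as in [EHKM18, Lemma 4.5]. Let (1.1) be weakly proper and from $K$, with all $n_j\le n$. Let $P_j$ be an isometry from $\mathbb C^{r_j}$ onto the range of $V_j$. Then

$$
X=\sum_j(P_j^*V_j)^*\,(P_j^*Y^jP_j)\,(P_j^*V_j)
$$

is a proper combination, and it is from $K$ by matrix convexity. By (M), $P_j^*Y^jP_j\sim_uX$. So $n=r_j\le n_j\le n$, the matrix $P_j$ is unitary, and $Y^j\sim_uX$. ∎

Thus for matrix convex sets Theorem 1.1 holds under either convention. For an arbitrary fully free set, (E) still implies the dilation condition in (1), and the conditions in (2) still imply (M). Item (3) does not depend on the convention.

### 4.2. Nonconvex sets

The two remaining implications can fail without convexity.

**Example 4.2.** Let $g=1$, let $K$ consist of the self-adjoint matrices with spectrum in $\{0,1,3\}$, and let $X=1\in K(1)$. For real $\alpha$, the matrix $\begin{pmatrix}1&\alpha\\ \alpha&1\end{pmatrix}$ has eigenvalues $1\pm\alpha$, so it lies in $K$ only if $\alpha=0$. Yet (E) fails, since $1=\frac23\cdot0+\frac13\cdot3$.

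**Example 4.3.** Put

$$
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
R=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$

Let $X=(\sigma,\tau,0)$. For each of the four points $p=(\pm2,0),(0,\pm2)$, let $E^p=(p_1I+\tau,\ p_2I,\ R)$. These five triples are irreducible. Let $K$ consist of all triples unitarily equivalent to direct sums of copies of them. By Schur's lemma, $K$ is fully free.

The point $X$ satisfies (M). Indeed, $K(1)$ is empty, so in a proper combination for $X$ from $K$ every $Y^j$ has size $2$ and every $V_j$ is invertible. From $\sum_jV_j^*Y_3^jV_j=0$ and $Y_3^j\succeq0$ we get $Y_3^j=0$, and hence $Y^j\sim_uX$.

Now let $u_p$ be a unit eigenvector with eigenvalue $\pm1$, of $\sigma$ when $p=(\pm2,0)$ and of $\tau$ when $p=(0,\pm2)$. Let $e_1$ be the first standard basis vector and put $V_p=2^{-1/2}e_1u_p^*$. Then

$$
\sum_pV_p^*V_p=I,\qquad
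\sum_pV_p^*E^pV_p=\frac12\sum_p(p_1,p_2,0)\,u_pu_p^*=X.
$$

No $E^p$ is unitarily equivalent to $X$. Since $X$ is irreducible, Theorem 3.1 with $d=2$ shows that $X$ has a nontrivial $2$-block diagonalizable dilation in $K$, although it satisfies (M).
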